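# Gibbs point process approximation: Total variation bounds up to and at the critical activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schuhmacher and Stucki bounded the total variation distance between two Gibbs processes by a constant times the expected $L^1$-distance between their conditional intensities. We identify the best constant as an isoperimetric constant, and we compute its largest possible value in terms of their parameters. For an inhibitory pairwise interaction process with total interaction strength $\varepsilon$, we prove the bound with an absolute constant whenever $\varepsilon\le e$. This range is optimal. It includes the critical value, where the associated birth–death processes have no uniform spectral gap. The proof reveals the points at random times and shows that the revealed points typically make the remaining process less critical than in the worst case.

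*Keywords:* conditional intensity, pairwise interaction process, isoperimetric inequality, thinning, total variation distance.

## 1. Introduction

The law of a Gibbs process is determined by its conditional intensity, which is usually explicit even when the density is not. Schuhmacher and Stucki (2014, Theorem 4) made this quantitative. For Gibbs processes $\Xi$ and $H$ with conditional intensities $\nu$ and $\lambda$, where $H$ satisfies a stability condition, they proved
$$
d_{\rm TV}(\mathscr L(\Xi),\mathscr L(H))\le C\,\Delta(\Xi,H),\qquad 
\Delta(\Xi,H):=\int\mathbb E|\nu(x|\Xi)-\lambda(x|\Xi)|\,dx. \tag{1}
$$
Their constant is governed by the largest change $\varepsilon$, in $L^1$, that one extra point can cause in $\lambda$. For $\varepsilon<1$ one may take $C=\frac{1+\varepsilon}{\varepsilon}\log\frac1{1-\varepsilon}$. For $\varepsilon>1$ their constant typically grows exponentially with the volume.

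In this paper we determine for which $\varepsilon$ the constant can be chosen independently of the model. For general Gibbs processes the condition is $\varepsilon<1$, and the optimal constant is $\frac1\varepsilon\log\frac1{1-\varepsilon}$. Our main result concerns the case where $H$ has activity $\beta$ and a pair interaction $\varphi\le1$, while $\Xi$ is arbitrary. Here (1) holds with an absolute constant as soon as
$$
\varepsilon=\sup_x\int(1-\varphi(x,y))\beta(y)\,dy\le e,
$$
and $e$ cannot be replaced by any larger number.

The closest later results are spectral gap estimates for spatial birth–death processes. By Proposition 1 below, each of them yields a version of (1). Kondratiev and Lytvynov (2005) obtained the gap $1-\varepsilon$ for $\varphi\le 1$. Kondratiev, Kuna and Ohlerich (2013) gave a criterion in terms of the negative spectrum of the kernel $1-\varphi$, which was developed further by Göbel et al. (2026). Kuchukova, Vempala and Zhang (2026) proved a volume-independent gap for activities strictly below the connective constant threshold of Michelen and Perkins (2025). This covers constant activities with $\varepsilon<e$, with a gap that depends on the potential and the activity.

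For a particular potential, such as hard spheres, these results reach beyond $\varepsilon=e$, and we do not enlarge those ranges. What is new here is a single constant for all potentials and all state spaces, which does not deteriorate as $\varepsilon\uparrow e$ and remains valid at $e$. No spectral gap estimate can give this (Proposition 6). At criticality, the results known to us are polynomial bounds in the volume for the mixing time of lattice models; see Chen, Chen, Yin and Zhang (2024) and Chen and Jiang (2025).

Our proof draws on several earlier ideas.

- The recursion for intensities and its square root transform are from Michelen and Perkins (2023), who built on Weitz (2006).
- Lemma 7(a) is a continuum version of the optimal influence bound of Chen and Jiang (2025). A cubic contraction like the one in Lemma 8 is also used by Ju, Liu and Yin (2026).
- Revealing points at random times is the negative fields localization of Chen and Eldan (2022), adapted to point processes by Kuchukova, Vempala and Zhang (2026).
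- Following a gradient along such a flow is in the spirit of Bauerschmidt and Bodineau (2021).

Worst-case influence bounds lead to an explicit constant for $\varepsilon<e$ only. The step that reaches the critical value is Lemma 10, which replaces the worst case by the typical case.

Section 2 fixes notation, Section 3 states the main results, and Section 4 treats two examples. Sections 5 and 6 develop the influence bounds and the revealing procedure. The main results are proved in Section 7.

## 2. Prerequisites

Let $\mathcal X$ be a compact metric space with a finite diffuse reference measure, written $dx$. Let $\mathfrak N$ be the space of finite counting measures on $\mathcal X$. We write $\xi(h)=\sum_{x\in\xi}h(x)$ and $D_xf(\xi)=f(\xi+\delta_x)-f(\xi)$. All functions are measurable.

### 2.1. Gibbs processes

A *Gibbs process* $H$ has a density $u$ with respect to the unit rate Poisson process such that $\{u>0\}$ is closed under removing points. Its conditional intensity is $\lambda(x|\xi)=u(\xi+\delta_x)/u(\xi)$, with $0/0=0$. It satisfies the Georgii–Nguyen–Zessin (GNZ) equation
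$$
\mathbb E\sum_{x\in H}F(x,H-\delta_x)=\int\mathbb E\,[F(x,H)\lambda(x|H)]\,dx,\qquad F\ge0 .
$$
The stability condition of Schuhmacher and Stucki is
$$
\sup_\xi\int\lambda(x|\xi)\,dx<\infty.\tag{S}
$$
The Dirichlet form of the birth–death process with birth rate $\lambda$ and unit death rate per point is
$$
\mathcal E(f)=\mathbb E\int\lambda(x|H)(D_xf(H))^2\,dx .
$$
The *isoperimetric constant* $\kappa(H)\in[0,\infty]$ is the smallest number such that
$$
\operatorname{Var}f(H)\le\kappa(H)\,\mathcal E(f)\quad\text{for all }f:\mathfrak N\to\{0,1\}.
$$
Allowing all bounded $f$ would give the inverse spectral gap, so $\kappa(H)\le1/\mathrm{gap}$.

### 2.2. Inhibitory pairwise interaction processes

Let $\varphi:\mathcal X^2\to[0,1]$ be symmetric, and put $k=1-\varphi$ and $\varphi_x=\varphi(x,\cdot)$. An *activity* is an integrable function $b:\mathcal X\to[0,\infty)$. The law $\mathrm{PIP}(b,\varphi)$ has density proportional to $\prod_{x\in\xi}b(x)\prod_{\{x,y\}\subset\xi}\varphi(x,y)$. We set
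$$
\varepsilon(b)=\sup_x\int k(x,y)b(y)\,dy .
$$
As usual, we take $\lambda(x|\xi)=b(x)\prod_{y\in\xi}\varphi(x,y)$. This differs from the convention above only where $u(\xi)=0$. Under either convention,
$$
u(\xi)=0\ \Longrightarrow\ \lambda(x|\xi-\delta_x)=0\text{ for some }x\in\xi. \tag{2}
$$

## 3. Total variation bounds between Gibbs process distributions

The proofs of the following three results are given in Section 7. The first one needs no stability condition.

**Proposition 1.** *For any Gibbs processes $\Xi$ and $H$, inequality (1) holds with $C=\max\{1,\kappa(H)\}$. For given $H$, no constant smaller than $\kappa(H)$ works for all $\Xi$.*

Next we give the sharp form of the theorem of Schuhmacher and Stucki. With $\|\xi-\eta\|$ denoting the number of noncommon points, put
$$
\varepsilon_j=\sup_{\|\xi-\eta\|=j}\int|\lambda(x|\xi)-\lambda(x|\eta)|\,dx,\qquad\varepsilon=\varepsilon_1,\qquad c=\sup_j\varepsilon_j .
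$$

**Theorem 2.** *If $H$ satisfies (S), then (1) holds for every Gibbs process $\Xi$ with*
$$
C=\sum_{n\ge1}\frac{\varepsilon_1\cdots\varepsilon_{n-1}}{n!}\ \le\ c_*(\varepsilon,c):=\sum_{n\ge1}\frac1{n!}\prod_{j=1}^{n-1}\min\{j\varepsilon,c\}.
$$
*For $0<\varepsilon\le c$, no constant smaller than $c_*(\varepsilon,c)$ works for all $H$ with these parameters.*

As $c\to\infty$, the constant $c_*(\varepsilon,c)$ increases to $\frac1\varepsilon\log\frac1{1-\varepsilon}$ if $\varepsilon<1$, and to infinity otherwise. So no uniform bound for general Gibbs processes exists beyond $\varepsilon<1$.

Our main theorem shows that inhibitory pair interactions behave differently. Let $W$ be the Lambert function, defined by $W(z)e^{W(z)}=z$.

**Theorem 3.** *There is an absolute constant $C_*$ with the following property. Let $H\sim\mathrm{PIP}(\beta,\varphi)$ be inhibitory with $\varepsilon=\varepsilon(\beta)\le e$. Then every Gibbs process $\Xi$ satisfies*
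$$
d_{\rm TV}(\mathscr L(\Xi),\mathscr L(H))\le C_*\int\mathbb E|\nu(x|\Xi)-\lambda(x|\Xi)|\,dx. \tag{3}
$$
*If $0<\varepsilon<e$, one may replace $C_*$ by*
$$
c_{\rm inh}(\varepsilon)=\frac1\varepsilon\left(\frac{2W(\varepsilon)}{1-W(\varepsilon)}+\log(1-W(\varepsilon))\right). \tag{4}
$$
*The first statement becomes false if $e$ is replaced by any larger number.*

**Remark 4.** We have $c_{\rm inh}(\varepsilon)=1+\varepsilon/2+O(\varepsilon^2)$, $c_{\rm inh}(1)<1.79$ and $c_{\rm inh}(2)<4.83$. The value of $C_*$ given by our proof is enormous, so (4) is the bound to use numerically. Theorem 3 concerns the best constant in (1). We make no claim about the Stein factor by which Schuhmacher and Stucki bound that constant.

**Remark 5.** It matters that $\Xi$ is arbitrary. For two inhibitory processes $\mathrm{PIP}(\beta,\varphi_i)$, $i=1,2$, the distance is always at most
$$
\tfrac12\iint\beta(x)\beta(y)|\varphi_1-\varphi_2|(x,y)\,dx\,dy .
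$$
Indeed, let $Z_i$ be the partition functions, with $Z_0$ that of $\varphi_0=\min\{\varphi_1,\varphi_2\}$. Then $1-d_{\rm TV}\ge Z_0/\max\{Z_1,Z_2\}$, and a union bound over pairs gives $1-Z_0/Z_i\le\frac12\iint\beta(x)\beta(y)(\varphi_i-\varphi_0)(x,y)\,dx\,dy$.

## 4. Applications

### 4.1. Hard core approximation of area interaction processes

Let $\mathcal X\subset\mathbb R^D$, and let $\alpha_D$ be the volume of the unit ball. Let $H$ be the hard core process with distance $R$ and activity $\beta_0$. Let $\Xi$ be the area interaction process with radius $R/2$ and parameters $\beta$ and $\gamma<1$, where $\beta\gamma^{-\alpha_D(R/2)^D}=\beta_0$. Schuhmacher and Stucki (2014, Section 4.2) showed that
$$
\Delta(\Xi,H)\le2\alpha_DDR^{D-1}\beta_0\,\mathbb E|\Xi|\,(\alpha_D\log(1/\gamma))^{-1/D}.
$$
Since $\mathbb E|\Xi|\le\beta_0|\mathcal X|$, Theorem 3 bounds the total variation distance linearly in $|\mathcal X|$ whenever $\beta_0\alpha_DR^D\le e$. The additional factor $C_*$ does not depend on $D$, $R$ or $\mathcal X$.

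### 4.2. A process with two types of points

Let $\mathcal X=[0,1]\cup[2,3]$ and $a>0$. Let $H_n$ have constant activity $n$, with $\varphi=e^{-a/n}$ for points in different intervals and $\varphi=1$ otherwise. Then $\varepsilon\le a$.

**Proposition 6.** *If $a>e$, then $\kappa(H_n)$ grows at least exponentially in $n$. If $a=e$, then the spectral gap of $H_n$ tends to zero.*

*Proof.* The point counts $(i,j)$ in the two intervals have weights $n^{i+j}e^{-aij/n}/(i!\,j!)$. Up to polynomial factors these equal $e^{n\Psi(i/n,j/n)}$, where
$$
\Psi(u,v)=u+v-u\log u-v\log v-auv\le2e-u-v .
$$
Thus $(i,j)/n$ lies outside any fixed neighbourhood of the set of maximizers of $\Psi$ with exponentially small probability. The maximizers solve $u=e^{-av}$ and $v=e^{-au}$.

The only diagonal solution is $u=v=W(a)/a$. There the second derivative of $\Psi$ in direction $(1,-1)$ is $2a(1-1/W(a))$, which is positive for $a>e$. In that case $\mathbb P(|i-j|\le1)$ is exponentially small. The function $f=1\{i>j\}$ then has variance tending to $1/4$, while $\mathcal E(f)\le n\,\mathbb P(|i-j|\le1)$.

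If $a=e$, the map $g(z)=e^{(1-z^2)/2}$ exchanges $\sqrt{eu}$ and $\sqrt{ev}$. Since $|g'|<1$ on $[0,\infty)\setminus\{1\}$, we get $u=v=1/e$. Given $i+j=m$, the difference $i-j$ is the magnetization of a Curie–Weiss model with $m$ spins at inverse temperature $\theta=em/(2n)$, and $\theta\to1$ in probability. Its second moment divided by $m$ increases with $\theta$, and tends to $1/(1-\theta)$ for fixed $\theta<1$. Hence $\operatorname{Var}(i-j)/n\to\infty$, whereas $\mathcal E(i-j)\le2n$. ∎

## 5. The influence of a point

Fix $\varphi$. A subscript $b$ refers to $\mathrm{PIP}(b,\varphi)$, and $\kappa(b)$ is its isoperimetric constant. From now on $C$ denotes absolute constants, which may change from line to line.

Let
$$
Z(b)=\sum_{n\ge0}\frac1{n!}\int\prod_ib(x_i)\prod_{i<j}\varphi(x_i,x_j)\,dx_1\cdots dx_n,\qquad s_b(x)=\log\frac{Z(b)}{Z(b\varphi_x)} .
$$
The intensity is $\rho_b=be^{-s_b}$, and the reduced Palm distribution at $x$ is $\mathrm{PIP}(b\varphi_x,\varphi)$. Put
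$$
j_b(x,y)=\rho_{b\varphi_x}(y)-\rho_b(y).
$$
Then $|j_b(x,y)|\le b(y)$, and the truncated pair correlation $\rho_b(x)j_b(x,y)$ is symmetric. Let $J_b$ and $|J_b|$ be the integral operators with kernels $j_b$ and $|j_b|$. We call $I_b=|J_b|1$ the *total influence*.

For bounded $f$ define
$$
a_{b,f}(x)=\mathbb E_{b\varphi_x}f(H+\delta_x)-\mathbb E_bf(H).
$$
The GNZ equation gives, for bounded $h$,
$$
\operatorname{Cov}_b(f(H),H(h))=\int h\,a_{b,f}\,\rho_b,\qquad\operatorname{Var}_bH(h)=\int(h^2+hJ_bh)\rho_b. \tag{5}
$$

Write $b^{x,u}=(1-uk(x,\cdot))b$. For functions $h(x)$ and $G(b,x)$ define
$$
K_bh(x)=\frac1e\int k(x,y)b(y)h(y)\,dy,\qquad SG(b,x)=\frac1e\int_0^1\!\!\int k(x,y)b(y)G(b^{x,u},y)\,dy\,du .
$$
Both operators are sub-Markov when $\varepsilon(b)\le e$, and $K_b$ is symmetric with respect to $b\,dx$. Integrating $\frac d{du}\log Z(b^{x,u})$ over $[0,1]$ yields
$$
s=S(e^{1-s}), \tag{6}
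$$
where $s(b,x)=s_b(x)$. In particular $0\le s_b\le\varepsilon(b)$.

Since $J_bh=-\frac d{d\tau}s_{be^{\tau h}}\big|_{\tau=0}$, differentiating (6) gives $Jh=-S(e^{1-s}(h+Jh))$. For bounded $h\ge0$, apply this to $h\operatorname{sgn}j_b(x,\cdot)$. It follows that $T(b,x)=|J_b|h(x)$ satisfies
$$
T\le S(e^{1-s}(h+T)). \tag{7}
$$

Given an activity $\beta$ with $\varepsilon(\beta)<e$, define its *loop density* by
$$
\ell(x)=e^{-3}\int\Big(\int k(x,y)k(y,z)\beta(y)\,dy\Big)^2\beta(z)\,dz\ \in[0,1].
$$

**Lemma 7.** *Let $b\le\beta$ and $\varepsilon(\beta)<e$.*

*(a) We have $I_b\le M(\varepsilon(b))$, where $M=W/(1-W)$. Moreover $M(e^{1-\sigma})\le2/\sigma$ for $\sigma>0$.*

*(b) If $\theta>0$, $e^\theta\varepsilon(b)<e$ and $h\ge0$ is bounded, then*
$$
|J_b|h\le eK_bh+\Big(\frac e{2\theta}\sum_{n\ge1}e^{n\theta}K_b^nh^2\Big)^{1/2}.
$$

*(c) We have $|J_b|\ell\le30$.*

*Proof.* (a) Let $m=\sup_{b'\le b,\,x}I_{b'}(x)$, which is at most $\int b$. By (6) and (7), $I\le(1+m)s$. Inserting this in (7) gives
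$$
m\le\varepsilon(b)\sup_{z\ge0}e^{-z}(1+(1+m)z)=\varepsilon(b)(1+m)e^{-m/(1+m)}.
$$
Hence $m/(1+m)\le W(\varepsilon(b))$. For $w=W(e^{1-\sigma})$ we have $\sigma=1-w-\log w\le2(1-w)/w$.

(b) Put $Y=T^2/s$, with $Y=0$ where $s=0$. By (6) and (7), $T\le\|h\|_\infty(1+\int\beta)s$ for activities below $\beta$, so $Y$ is bounded there. For any $\theta>0$,
$$
e^{1-s}(h+\sqrt{sY})^2\le e^{1-s}(\theta+s)(Y+h^2/\theta)\le e^\theta(Y+h^2/\theta).
$$
The Cauchy–Schwarz inequality in (7), together with (6), therefore gives
$$
Y\le S\big(e^\theta(Y+h^2/\theta)\big). \tag{8}
$$
Iterating, we obtain $Y(b',\cdot)\le\bar Y:=\theta^{-1}\sum_{n\ge1}e^{n\theta}K_b^nh^2$ for all $b'\le b$. Since $e^{1-s}\sqrt s\le\sqrt{e/2}$, another use of (7) gives
$$
T(b,\cdot)\le eK_bh+\sqrt{e/2}\,K_b\sqrt{\bar Y}.
$$
Finally, $K_b\sqrt{\bar Y}\le(K_b\bar Y)^{1/2}\le\bar Y^{1/2}$.

(c) In $S^31(b,x)$, keep only the factor $1-uk(x,\cdot)$ that the first step imposes on the third point. This shows that $S^31\le1-\ell/2$ for all $b\le\beta$. By telescoping,
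$$
\sum_{n\ge0}S^n\ell\le2\sum_{n\ge0}S^n(1-S^31)\le6 .
$$
Inequality (8) remains valid when $\theta$ is a function. Take $h=\ell$ and $\theta=\ell/24$, interpreting $h^2/\theta$ as $24\ell$. With $m=\sup_{b\le\beta,\,x}Y(b,x)$ we get
$$
Y\le S\big(Y+(m/12+26)\ell\big).
$$
Since $S^n1\le(\varepsilon(\beta)/e)^n\to0$, iteration yields $m\le6(m/12+26)$. Thus $m\le312$ and $T\le\sqrt{312e}<30$. ∎

The next lemma holds uniformly up to the critical value.

**Lemma 8.** *Let $\varepsilon(b)\le e$, $0\le f\le1$ and $a=a_{b,f}$. Then for all $\delta>0$,*
$$
\int a^2\,1\{|a|>\delta\}\,\rho_b\le C\delta^{-2}\operatorname{Var}_bf .
$$

*Proof.* Fix a measurable set $U\subset\mathcal X$ and $|\tau|\le1$. Put $w=e^{\tau1_U}$ and
$$
d=\sup_{b'\le b,\,x}\big|\sqrt{s_{b'w}(x)}-\sqrt{s_{b'}(x)}\big| .
$$
All these square roots lie in $[0,e]$. Let $g(z)=e^{(1-z^2)/2}$. By (6), the two square roots are the $L^2$-norms of the functions
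$$
(y,u)\mapsto\sqrt{w(y)}\,g\Big(\sqrt{s_{(b')^{x,u}w}(y)}\Big)\quad\text{and}\quad(y,u)\mapsto g\Big(\sqrt{s_{(b')^{x,u}}(y)}\Big)
$$
under the same subprobability measure.

On $[0,e]$ we have $|g'(z)|\le1-c_0(z-1)^2$ for an absolute $c_0>0$. So $g$ varies by at most $d-c_0d^3/12$ over an interval of length $d$. Minkowski's inequality gives
$$
d\le C|\tau|+d-c_0d^3/12 .
$$
Hence $d\le C|\tau|^{1/3}$, and $|\rho_{bw}-\rho_b|\le C|\tau|^{1/3}\rho_b$.

Let $m=\int_U\rho_b$. The derivative of $\log\mathbb E_be^{\tau(H(U)-m)}$ is $\int_U(\rho_{bw}-\rho_b)$, so
$$
\log\mathbb E_be^{\tau(H(U)-m)}\le Cm|\tau|^{4/3}.
$$
For $m\ge1$, the choices $\tau=\pm m^{-3/4}$ give $\operatorname{Var}_bH(U)\le Cm^{3/2}$. For $m\le1$, the bound $b\le e^e\rho_b$ gives $\operatorname{Var}_bH(U)\le m+(\int_Ub)^2\le Cm$.

Now take $U=\{a>\delta\}$ or $U=\{a<-\delta\}$, with $\delta\le1$. By (5),
$$
\delta^2m^2\le C\max\{m,m^{3/2}\}\operatorname{Var}_bf .
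$$
Since $\operatorname{Var}_bf\le1$, this implies $m\le C\delta^{-4}\operatorname{Var}_bf$. As $|a|\le1$, integrating this tail bound proves the lemma. ∎

## 6. Revealing the points

Let $H\sim\mathrm{PIP}(b,\varphi)$, $0\le f\le 1$ and $\zeta:\mathcal X\to[0,1]$. Reveal each point $x\in H$ at an independent exponential time of rate $\zeta(x)$. Let $\eta_t$ be the configuration revealed by time $t$, and let $(\mathcal F_t)$ be its filtration. The product form of the density shows that, given $\mathcal F_t$,
$$
H-\eta_t\sim\mathrm{PIP}(b_t,\varphi),\qquad b_t=e^{-t\zeta}\,b\prod_{z\in\eta_t}\varphi_z .
$$
Write $f_t=f(\eta_t+\cdot)$, $\rho_t=\rho_{b_t}$ and $a_t=a_{b_t,f_t}$.

The process $\eta$ is a pure birth process with rate $\zeta(x)\rho_t(x)$, and its total rate is bounded. The martingale $F_t=\mathbb E[f(H)|\mathcal F_t]=\mathbb E_{b_t}f_t$ is smooth between jumps, and it jumps by $a_{t-}(x)$ when $x$ is revealed. Computing its quadratic variation gives
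$$
\mathbb E\operatorname{Var}_{b_t}f_t=\operatorname{Var}_bf-\int_0^t\mathbb E\int\zeta\rho_ua_u^2\,dx\,du. \tag{9}
$$
The conditional intensity of $H-\eta_t$ is $e^{-t\zeta(x)}\lambda(x|H)$. Therefore
$$
\mathbb E\,\mathcal E_{b_t}(f_t)\le\mathcal E_b(f). \tag{10}
$$

In the rest of this section $\zeta=1$. Then
$$
r_t(x):=e^t\rho_t(x)=\mathbb E[\lambda(x|H)|\mathcal F_t]\le b(x)
$$
is a martingale. Put $N_p(t)=\mathbb E\int r_t|a_t|^p\,dx$. Letting $t\to\infty$ in (9), we obtain
$$
\operatorname{Var}_bf=\int_0^\infty e^{-t}N_2(t)\,dt. \tag{11}
$$

**Lemma 9.** *Let $B_\sigma$ be a bounded $\mathcal F_\sigma$-measurable random function on $\mathcal X$. For $t\ge\sigma$, let $B_t$ solve $\dot B_t=J_{b_t}B_t$ pathwise. Then $\mathbb E\int r_ta_tB_t\,dx$ does not depend on $t$. For $q\ge2$, the function $Q(t)=\mathbb E\int r_t|B_t|^q\,dx$ is absolutely continuous, and*
$$
Q'(t)\le q\,\mathbb E\int r_tI_{b_t}|B_t|^q\,dx\quad\text{for almost all }t .
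$$

*Proof.* The operators $J_{b_t}$ have supremum norm at most $\int b$. So $B$ exists, is adapted, and is bounded on bounded time intervals. We have
$$
r_t(x)a_t(x)=\mathbb E[\lambda(x|H)f(H+\delta_x)|\mathcal F_t]-r_t(x)F_t .
$$
When $y$ is revealed, $r_t(x)$ jumps by $e^tj_{b_{t-}}(y,x)$. Taking the covariation of $r(x)$ and $F$, we see that $r_t(x)a_t(x)$ is a martingale plus a drift of rate
$$
-\int r_t(y)a_t(y)j_{b_t}(y,x)\,dy .
$$
Hence $\int r_ta_tB_t\,dx$ has drift $\int r_ta_t(\dot B_t-J_{b_t}B_t)\,dx=0$.

Since $r$ is a martingale,
$$
Q'(t)\le q\,\mathbb E\iint r_t(x)|j_{b_t}(x,y)|\,|B_t(x)|^{q-1}|B_t(y)|\,dx\,dy .
$$
Young's inequality and the symmetry of $r_t(x)j_{b_t}(x,y)$ give the second claim. ∎

Suppose that $f$ is an indicator and $\varepsilon=\varepsilon(b)<e$. As $t\to\infty$ we have $r_t(x)\to\lambda(x|H)$ and $a_t(x)\to D_xf(H)$, so $N_1(t)\to\mathcal E_b(f)$. Apply Lemma 9 with $B_\sigma=\operatorname{sgn}a_\sigma$, and bound $\|B_t\|_\infty$ by Gronwall's inequality and Lemma 7(a). With $w=W(e^{-\sigma}\varepsilon)$, this gives
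$$
N_1(\sigma)\le\exp\Big(\int_\sigma^\infty M(e^{-t}\varepsilon)\,dt\Big)\mathcal E_b(f)=\frac{e^{-w}}{(1-w)^2}\,\mathcal E_b(f). \tag{12}
$$

Near criticality, (12) is of order $\sigma^{-2}$, reflecting the bound $I_{b_t}\le2/t$. To make use of Lemma 8 we need an exponent below $3/2$. The bound $2/t$ ignores the inhibition caused by the revealed points. The next lemma takes it into account, provided the activity has first been lowered where the loop density is large.

**Lemma 10.** *Let $\varepsilon(\beta)<e$, $\Lambda\ge1$ and $b\le e^{-\Lambda\ell}\beta$, where $\ell$ is the loop density of $\beta$. Then, for all $x$ and $0<t\le1$,*
$$
\mathbb E\big(tI_{b_t}(x)-1.35\big)^+\le C(\Lambda^{-1/2}+t^{1/2}).
$$

*Proof.* Write $K=K_b$, $d=1-K1$ and $\tau=1-e^{-t}$. Since $(1+\Lambda\ell)b\le\beta$, we have $\Lambda K\ell\le K_\beta1-K1\le d$. Telescoping gives
$$
\sum_{n\ge0}K^nd\le1,\qquad\sum_{n\ge1}K^n\ell\le1/\Lambda. \tag{13}
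$$
Put $\omega=\sqrt{t\ell}+t^2+td$. Call a random function $X$ *negligible* if $\mathbb E|X|\le C(\omega+K\omega)$ pointwise. The symbols $\approx$ and $\gtrsim$ denote equality and inequality up to negligible functions. Define
$$
V(y)=1-\prod_{z\in\eta_t}\varphi(y,z),\qquad U(y)=\sum_{z\in\eta_t}k(y,z),\qquad U^*(y)=\sum_{z\in H}k(y,z).
$$

*Step 1: the revealed points block enough activity.* The first two correlation functions of $\eta_t$ are bounded by $tb$ and $t^2\,b\otimes b$. Bonferroni's inequalities therefore give $V\le U$ and $\mathbb E(U-V)\le Ct^2$.

Let $\psi_x(z)=e^{-1}\int k(x,y)k(y,z)b(y)\,dy$. Then
$$
KU(x)=\eta_t(\psi_x),\qquad KU^*(x)=H(\psi_x),\qquad\int\psi_x^2\,b\le e\,\ell(x).
$$
Conditioning on $H$ gives $\mathbb E(\eta_t(\psi_x)-\tau H(\psi_x))^2\le et\ell(x)$. Consequently
$$
KV\approx\tau KU^*,\qquad K^2V\approx\tau K^2U^*. \tag{14}
$$

For a nonrandom bounded $\psi$, the GNZ equation gives
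$$
\begin{aligned}
\mathbb E\Big(H(\psi)-\int\psi(z)\lambda(z|H)\,dz\Big)^2
&=\int\psi^2\rho_b+\iint\psi(y)\psi(z)k(y,z)\,\mathbb E[\lambda(y|H)\lambda(z|H)]\,dy\,dz\\
&\le(1+e)\int\psi^2b .
\end{aligned}
$$
Apply this to $\psi_x$, and use $\lambda(z|H)\ge b(z)(1-U^*(z))$. We obtain
$$
\tau KU^*\gtrsim e\tau K^2(1-U^*).
$$
Since $K^21=1-d-Kd$, combining this with (14) yields
$$
KV+eK^2V\gtrsim et. \tag{15}
$$

Furthermore,
$$
\mathbb E[V(y)\,KV(y)]\le\mathbb E[\eta_t(k(y,\cdot))\,\eta_t(\psi_y)]\le t\int k(y,\cdot)\psi_y\,b+e^2t^2\le et\sqrt{\ell(y)}+e^2t^2 .
$$
Thus $K(V\,KV)\approx0$. Also $tKV\approx0$, because $\mathbb EV\le et$.

*Step 2: a resolvent bound.* Define $\widetilde Kh=K((1-V)h)$, so that $K_{b_t}=e^{-t}\widetilde K$. Put $\gamma=e/(1+e)$ and $h=1-\gamma KV\in[0,1]$. By (15),
$$
h-\widetilde Kh=d+\frac{KV+eK^2V}{1+e}-\gamma K(V\,KV)\gtrsim\gamma t .
$$
With $\mu=e^{-t/6}$ it follows that
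$$
h-\mu\widetilde Kh=\mu(h-\widetilde Kh)+(1-\mu)h\ge(\gamma+\tfrac16)t-X
$$
for a bounded negligible $X\ge0$.

Apply $\sum_{n\ge0}(\mu\widetilde K)^n$ and use $\widetilde K\le K$. For $R=\sum_{n\ge0}(\mu\widetilde K)^n1$ this gives
$$
(\gamma+\tfrac16)\,tR\le1+X',\qquad X'=\sum_{n\ge0}\mu^nK^nX .
$$
To estimate $\mathbb EX'$, use $\sqrt{t\ell}\le\sqrt t$ in the term $n=0$ below, and $\sqrt{t\ell}\le t\Lambda^{-1/2}+\Lambda^{1/2}\ell$ in the others. By (13),
$$
\mathbb EX'\le C\sum_{n\ge0}\mu^nK^n\omega\le C(\Lambda^{-1/2}+t^{1/2}).
$$

Finally, Lemma 7(b), applied to $b_t$ and the constant function $1$ with $\theta=5t/6$, yields
$$
tI_{b_t}\le et+\big(\tfrac{3e}5\,tR\big)^{1/2}\le et+1.35\,(1+X').
$$
Here we used $3e/(5(\gamma+\frac16))<1.82<1.35^2$. ∎

Lemma 10 controls the influence only on average, whereas the gradient $a_t$ might be concentrated on the exceptional event. We overcome this by passing from $L^1$ to $L^p$. Fix the conjugate exponents $p=26/25$ and $q=26$, and let $L=5^{20}$.

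**Lemma 11.** *There are absolute constants $\Lambda\ge1$ and $\sigma_0\in(0,1/L]$ such that, if $\varepsilon(\beta)<e$ and $b\le e^{-\Lambda\ell}\beta$, then*
$$
N_p(\sigma)\le L^{1.4p}\,N_p((L+1)\sigma)\qquad\text{for }0<\sigma\le\sigma_0 .
$$

*Proof.* Condition on $\mathcal F_\sigma$ and restart the clocks. It then suffices to prove $N_p(0)\le L^{1.4p}N_p(L\sigma)$ for all $f$ and all $b\le e^{-\sigma-\Lambda\ell}\beta$.

Apply Lemma 9 with the nonrandom initial value $B_0=|a_0|^{p-1}\operatorname{sgn}a_0$. Then $Q(0)=N_p(0)$, and Hölder's inequality gives
$$
N_p(0)\le N_p(L\sigma)^{1/p}\,Q(L\sigma)^{1/q}.
$$
So it remains to show that $Q(L\sigma)\le L^{1.4q}Q(0)$. The constants $C$ below do not depend on $\Lambda$ or $\sigma$.

We first bound $B_t$ by a nonrandom function. The operator $e^\sigma K_b$ is sub-Markov and symmetric with respect to $b\,dx$. The same is therefore true of
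$$
\Pi=(e^{\sigma/2}-1)\sum_{n\ge1}e^{-n\sigma/2}(e^\sigma K_b)^n .
$$
In particular $\Pi$ is a contraction on $L^1(b\,dx)$. Since $b_t\le b$, Lemma 7(b) with $\theta=\sigma/2$ gives
$$
|J_{b_t}|h\le C\sigma^{-1}(\Pi h^2)^{1/2}\le C\sigma^{-1}(\Pi h^q)^{1/q}\qquad(h\ge0).
$$
For $t\le L\sigma$, the equation for $B$ and Hölder's inequality now yield
$$
|B_t|^q\le2^q|B_0|^q+\frac C\sigma\int_0^t\Pi|B_u|^q\,du .
$$
Iterating, we get $|B_t|^q\le\bar B:=2^q\exp(C\Pi)|B_0|^q$. The function $\bar B$ is nonrandom. Since $b\le e^er_0$, it satisfies $\int\bar B\,b\le CQ(0)$.

On $[0,\sigma]$ we use the bound $I_{b_t}\le2/(\sigma+t)$ from Lemma 7(a). By Lemma 9, $Q(\sigma)\le4^qQ(0)$. On $[\sigma,L\sigma]$, Lemmas 9 and 10 give
$$
\begin{aligned}
tQ'(t)&\le1.35\,q\,Q(t)+q\int b\,\bar B\;\mathbb E(tI_{b_t}-1.35)^+\,dx\\
&\le1.35\,q\,Q(t)+C\big(\Lambda^{-1/2}+\sigma_0^{1/2}\big)Q(0).
\end{aligned}
$$
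Consequently
$$
Q(L\sigma)\le L^{1.35q}\big(4^q+C(\Lambda^{-1/2}+\sigma_0^{1/2})\big)Q(0).
$$
Choose $\Lambda$ and $\sigma_0$ so that the bracket is at most $5^q=L^{0.05q}$. ∎

## 7. Proofs of the main results

*Proof of Proposition 1.* Let $u$ and $v$ be the densities of $H$ and $\Xi$. Put $G=\{u>0\}$, $g=v/u$ on $G$, and $m=\mathbb Eg(H)=\mathbb P(\Xi\in G)$. Split $\Delta(\Xi,H)=\Delta_1+\Delta_2$ according to whether or not $\Xi+\delta_x\in G$.

If $\xi+\delta_x\in G$, then
$$
u(\xi)\lambda(x|\xi)|D_xg(\xi)|=v(\xi)|\nu(x|\xi)-\lambda(x|\xi)| .
$$
Hence $\Delta_1=\mathbb E\int\lambda(x|H)|D_xg(H)|\,dx$. Decomposing $g$ into its level sets, we obtain
$$
\tfrac12\mathbb E|g(H)-m|\le\int_0^\infty\operatorname{Var}1\{g(H)>t\}\,dt\le\kappa(H)\int_0^\infty\mathcal E(1\{g>t\})\,dt=\kappa(H)\Delta_1 .
$$
By (2) and the GNZ equation for $\Xi$,
$$
1-m\le\mathbb E\sum_{x\in\Xi}1\{\lambda(x|\Xi-\delta_x)=0,\ \Xi\notin G\}\le\Delta_2 .
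$$
The upper bound follows, since
$$
d_{\rm TV}=\tfrac12\big(\mathbb E|g(H)-1|+1-m\big)\le\tfrac12\mathbb E|g(H)-m|+1-m .
$$

Conversely, let $f$ be an indicator and take $v=(1+f)u/z$, where $z=1+\mathbb Ef(H)$. This is the density of a Gibbs process with $d_{\rm TV}=\operatorname{Var}f(H)/z$ and $\Delta(\Xi,H)=\mathcal E(f)/z$. ∎

*Proof of Theorem 2.* Schuhmacher and Stucki (2014, Sections 5 and 6) prove (1) with $C=\sup\mathbb E\tau$. Here $\tau$ is the coupling time of two birth–death processes $Z,Z'$, and the supremum is over starting configurations that differ in one point. In their coupling, the number $X$ of noncommon points decreases by one at rate $X$. It increases by one at rate $\int|\lambda(x|Z)-\lambda(x|Z')|\,dx\le\varepsilon_X$.

Set
$$
d_n=\sum_{m\ge0}\frac{\varepsilon_n\cdots\varepsilon_{n+m-1}}{n(n+1)\cdots(n+m)}\le e^c,\qquad h(n)=d_1+\dots+d_n .
$$
Then $nd_n=1+\varepsilon_nd_{n+1}$. So $h(X_{t\wedge\tau})+t\wedge\tau$ is a supermartingale, and $\mathbb E\tau\le d_1$. This is the stated constant. The triangle inequality gives $\varepsilon_j\le\min\{j\varepsilon,c\}$.

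For optimality, let the reference measure have mass one and take $\lambda(x|\xi)=a+\min\{\varepsilon|\xi|,c\}$ with $a>0$. Then $\varepsilon_j=\min\{j\varepsilon,c\}$. With $p_0=\mathbb P(H=\varnothing)$, the indicator of $\{\varnothing\}$ has Dirichlet form $ap_0$. Therefore
$$
\kappa(H)\ge\frac{1-p_0}a=p_0\sum_{n\ge1}\frac1{n!}\prod_{j=1}^{n-1}(a+\varepsilon_j)\longrightarrow c_*(\varepsilon,c)\qquad(a\downarrow0).
$$
Proposition 1 completes the proof. ∎

*Proof of Theorem 3.* The last assertion follows from Propositions 1 and 6. For the other two it suffices, by Proposition 1, to bound $\kappa(\beta)$. Throughout, $f$ is an indicator, so that $|a_t|\le1$ and $N_2\le N_p\le N_1$.

*The explicit bound.* Let $0<\varepsilon<e$. Combine (11) and (12), and substitute $\varepsilon e^{-t}=we^w$. This gives
$$
\kappa(\beta)\le\frac1\varepsilon\int_0^{W(\varepsilon)}\frac{1+w}{(1-w)^2}\,dw=c_{\rm inh}(\varepsilon).
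$$
Also $c_{\rm inh}(\varepsilon)\ge1$, because $e^{-w}\ge(1-w)^2$ for $w\in[0,1]$. This proves (4).

*The uniform bound for lowered activities.* Let $\varepsilon(\beta)<e$ and $b\le e^{-\Lambda\ell}\beta$, with $\Lambda$ from Lemma 11. By (12), $N_1(t)\le C\mathcal E_b(f)$ for $t\ge\sigma_0$. Iterating Lemma 11 until the time exceeds $\sigma_0$ gives
$$
N_p(t)\le Ct^{-1.456}\,\mathcal E_b(f),\qquad0<t\le1 .
$$
Split the integral defining $N_2(t)$ at $|a_t|=\delta$. Lemma 8 applied to $(b_t,f_t)$, together with (9), yields
$$
e^{-t}N_2(t)\le\delta^{2-p}N_p(t)+C\delta^{-2}\operatorname{Var}_bf .
$$
For $t\le1$, choose $\delta=\Gamma t^{0.49}$ with a constant $\Gamma\ge1$. Since $0.49(2-p)-1.456=-0.9856$, equation (11) gives
$$
\operatorname{Var}_bf\le C\mathcal E_b(f)+\int_0^1\Big(C\Gamma t^{-0.9856}\,\mathcal E_b(f)+C\Gamma^{-2}t^{-0.98}\operatorname{Var}_bf\Big)dt .
$$
Both powers of $t$ are integrable. For a large absolute constant $\Gamma$, the last term can be absorbed on the left. Hence $\kappa(b)\le C$ for all $b\le e^{-\Lambda\ell}\beta$.

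*Lowering the activity.* For any $b\le\beta$, put $a=a_{b,f}$ and $\Sigma=\int\ell a^2\rho_b$. By (5), the symmetry of $\rho_b(x)j_b(x,y)$ and Lemma 7(c),
$$
\operatorname{Var}_bH(\ell a)\le\int\ell a^2\,(\ell+|J_b|\ell)\,\rho_b\le31\,\Sigma .
$$
Since $\Sigma=\operatorname{Cov}_b(f(H),H(\ell a))$, it follows that $\Sigma\le31\operatorname{Var}_bf$.

Now reveal the points of $\mathrm{PIP}(\beta,\varphi)$ at rate $\zeta=\ell$ until time $\Lambda$. The remaining activity satisfies $\beta_\Lambda\le e^{-\Lambda\ell}\beta$. By (9) and Gronwall's inequality, then the preceding step, and finally (10),
$$
\operatorname{Var}_\beta f\le e^{31\Lambda}\,\mathbb E\operatorname{Var}_{\beta_\Lambda}f_\Lambda\le Ce^{31\Lambda}\,\mathbb E\,\mathcal E_{\beta_\Lambda}(f_\Lambda)\le Ce^{31\Lambda}\,\mathcal E_\beta(f).
$$
Thus $\kappa(\beta)\le C_*$ for an absolute constant $C_*\ge1$ whenever $\varepsilon(\beta)<e$.

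If $\varepsilon(\beta)=e$, apply this to $\theta\beta$ and let $\theta\uparrow1$. For fixed $f$, both the variance and the Dirichlet form are continuous in $\theta$. This proves (3). ∎
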